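\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}[pro]{Lemma}
\newtheorem{remark}[pro]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\LL{\mathcal L}

\begin{document}

\title{Groups of indecomposable maximal codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A maximal code $X$ over $A$ is indecomposable if no free submonoid lies strictly between $X^*$ and $A^*$. A thin maximal prefix code with an imprimitive group is always decomposable, and Berstel, Perrin and Reutenauer ask whether this theorem extends to all thin maximal codes. We answer in the negative. Every finite transitive permutation group of degree at least $2$ is the group of an indecomposable rational maximal code, and every nontrivial finite cyclic group is the group of an indecomposable finite maximal code. By contrast, an indecomposable finite maximal bifix code of degree $d\geq 2^{15}$ is uniform or has group $A_d$ or $S_d$.
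\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $A$ be a finite alphabet and let $A^*$ be the monoid of words over $A$. A set $X$ of nonempty words is a \emph{code} if every word of $X^*$ is a product of words of $X$ in only one way. A code is \emph{maximal} if no larger code over $A$ contains it. It is \emph{prefix} (\emph{suffix}) if none of its words is a proper prefix (suffix) of another, and \emph{bifix} if it is both.

We use two classical facts \cite[Chapter 2]{BPR}. A rational code is maximal if and only if it is \emph{complete}, that is, every word is a factor of a word of $X^*$. A submonoid $N$ is generated by a code if and only if it is \emph{stable}:
$$
u,\ ut,\ tv,\ v\in N\ \Longrightarrow\ t\in N .
$$
If $X$ is maximal and $X\subset Z^*$ for a code $Z$, then $X$ is obtained by substitution from a code $Y$ over the alphabet $Z$, and one writes $X=Y\circ Z$. We call $X$ \emph{indecomposable} if $X^*$ and $A^*$ are the only stable submonoids containing $X$.

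A standard tool for finding decompositions is the group of the code. Let $X$ be a rational maximal code, and let $\varphi(w)$ be the $0$--$1$ matrix of the word $w$ in a trim unambiguous automaton recognizing $X^*$, with one state that is both initial and terminal. An idempotent in the minimal ideal of $\varphi(A^*)$ factors as $\ell r$, where $\ell$ and $r$ are $0$--$1$ matrices and $r\ell$ is an identity matrix, say of size $d$. The matrices $r\varphi(w)\ell$ form a transitive permutation group of degree $d$, independent of all choices \cite[Chapter 9]{BPR}. This is the \emph{group} $G(X)$, and $d$ is the \emph{degree} of $X$. The definition extends to the larger class of thin maximal codes.

A decomposition of $X$ gives a system of blocks for $G(X)$. For prefix codes there is a converse.

\begin{pro}\label{pro:prefix} (\cite[Proposition 11.1.6]{BPR})
Let $X$ be a thin maximal prefix code. For every system of blocks of $G(X)$ there is a decomposition $X=Y\circ Z$ such that $G(Z)$ is the group induced on the set of blocks and $G(Y)$ is the group induced on one block. In particular, the group of an indecomposable thin maximal prefix code is primitive.
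\end{pro}

Whether this holds for arbitrary thin maximal codes is one of the open problems on groups of codes in the appendix of \cite{BPR}. Indecomposable codes that are neither prefix nor suffix were constructed by C\'esari \cite{Ces74}, Bo\"e \cite{Boe} and Vincent \cite{Vincent}. To our knowledge, no example with an imprimitive group was known.

\subsection{Indecomposable codes with a prescribed group}
We show that indecomposability places no restriction on the group.

\begin{theorem}\label{thm:rational}
Every finite transitive permutation group of degree at least $2$ is the group of an indecomposable rational maximal code.
\end{theorem}

The codes in Theorem \ref{thm:rational} are infinite. Finiteness is a severe constraint, but it does not rescue Proposition \ref{pro:prefix}.

\begin{theorem}\label{thm:finite}
For every $d\geq 2$ there is an indecomposable finite maximal code over six letters whose group is cyclic of order $d$.
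\end{theorem}

For composite $d$ this group is imprimitive, so the problem has a negative answer even for finite codes.

\subsection{Finite bifix codes}
For finite bifix codes the situation is the opposite one. If such a code is maximal and indecomposable, its group is doubly transitive unless $X=A^d$ with $d$ prime (see \cite[Section 11.6]{BPR}). The groups $S_d$ occur, as do $A_d$ for odd $d$ and a few groups of small degree such as $M_{11}$ \cite[Section 11.7]{BPR}. Perrin \cite{Perrin} gave a lower bound of order $\sqrt d$ for the largest number of points fixed by a non-identity element. Such a bound does not exclude the groups $PGL_k(q)$ with $k\geq 3$. We prove that only finitely many groups other than $C_d$, $A_d$ and $S_d$ can occur.

\begin{theorem}\label{thm:bifix}
Let $X$ be a finite maximal bifix code of degree $d\geq 2^{15}$ whose group is primitive, as is the case when $X$ is indecomposable. Then $X=A^d$ with $d$ prime, or $G(X)=S_d$, or $G(X)=A_d$ with $d$ odd.
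\end{theorem}

\begin{remark}{\rm
Theorem \ref{thm:bifix} uses the classification of finite simple groups, through \cite{Jones}. We do not determine the exceptional groups of degree below $2^{15}$. Nor do we determine all groups of finite maximal codes.}
\end{remark}

Our method has a loose parallel in the work of Rao, Yang and Zhang \cite{RYZ} on complementing pairs of $(\Z_{\geq 0})^n$. They encode a pair by power series with coefficients $0$ and $1$, restrict it to a face of the orthant, and cut the series into layers over that face. A decomposition of the marginal pair is then carried to the whole pair by examining the first place where it could fail.

We take as a face the submonoid generated by one letter, or by a few letters. In Theorems \ref{thm:rational} and \ref{thm:finite}, every decomposition would be visible on the face, but no decomposition of the marginal survives in all the layers. In Theorem \ref{thm:bifix}, the first layer that differs from the uniform code supplies a nearly increasing permutation.

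Three ideas are borrowed. Sliding a whole coset inside a factorization of a cyclic group is a device of de Bruijn \cite{deB53} and Szab\'o \cite{Szabo}. Altering a code only where a fixed word occurs is in the spirit of the internal transformations of bifix codes \cite{Ces72}. Drawing fixed points from the finiteness of a bifix code goes back to Perrin \cite{Perrin}.

Section \ref{sec:layers} contains the general lemmas, and Section \ref{sec:rational} proves Theorem \ref{thm:rational}. The finite code is built in Sections \ref{sec:construction} and \ref{sec:key}, and Theorem \ref{thm:finite} is proved in Section \ref{sec:finite}. Sections \ref{sec:bifix} and \ref{sec:last} treat bifix codes.

\section{\textbf{Marginals and layers}}\label{sec:layers}

Our automata are finite and trim, with a single initial and terminal state $o$. If every word labels at most one path from $o$ to $o$, the automaton is unambiguous. The labels of the first returns to $o$ then form a code $X$, and the automaton recognizes $X^*$. If moreover no $\varphi(w)$ is zero, then $X$ is complete and hence maximal. Permutations act on the right.

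\begin{lemma}\label{lem:group}
Suppose that $\varphi(y)=\ell r$ for some word $y$ and some $0$--$1$ matrices $\ell,r$, and that $r\varphi(w)\ell$ is a permutation matrix for every word $w$. Then these permutations form the group $G(X)$.
\end{lemma}

\begin{proof}
Since $r\varphi(w)\ell\cdot r\varphi(w')\ell=r\varphi(wyw')\ell$, they form a group. Choose $k\geq1$ such that $(r\ell)^k$ is the identity. Replacing $y$ by $y^k$ and $r$ by $(r\ell)^{k-1}r$ does not change this group and makes $r\ell$ the identity. Now $\epsilon=\ell r$ is idempotent and $\epsilon\varphi(A^*)\epsilon$ is a group. So $\epsilon$ lies in the minimal ideal, and the definition of $G(X)$ applies.
\end{proof}

Let $N$ be a stable submonoid containing $X$. Let $R_N$ be the set of states that can be reached from $o$ by a word of $N$. Let $L_N$ be the set of states from which a word of $N$ leads to $o$. The set $R_N$ is closed under following paths with labels in $N$, and $L_N$ is closed under following such paths backwards.

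\begin{lemma}\label{lem:stable}
If a word $t$ labels a path from $R_N$ to $o$ and a path from $o$ to $L_N$, then $t\in N$.
\end{lemma}

\begin{proof}
There are $u,v\in N$ with $ut,tv\in X^*\subset N$, and $N$ is stable.
\end{proof}

Now suppose that $a^n\in X$ for a letter $a$. By stability, the \emph{marginal} $N\cap a^*$ is $(a^m)^*$ for a divisor $m=m(N)$ of $n$. The \emph{layer} of a word $w$ is the binary power series
$$
N_w(x,y)=\sum_{a^iwa^j\in N}x^iy^j .
$$
Let $C_N(w)$ be the set of its exponents $(i,j)$, reduced modulo $m$. We need the following theorem of Perrin and Sch\"utzenberger. See \cite{DeFelice, Cordero} for recent work on these sets.

\begin{pro}\label{pro:PS} (\cite[Proposition 12.2.4]{BPR})
If $N=Z^*$ for a finite maximal code $Z$ containing $a^m$, then $C_N(w)$ has exactly $m$ elements for every word $w$.
\end{pro}

\begin{lemma}\label{lem:marginal}
Let $X$ be a finite maximal code containing $a^n$, and let $N\supset X$ be a stable submonoid.

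(i) Suppose that $X^*$ meets $\alpha a^*$ and $a^*\alpha$ for every letter $\alpha$. If $m(N)=1$, then $N=A^*$.

(ii) Suppose that $a^{ni}wa^{nj}\in X^*$ always implies $w\in X^*$. If $m(N)=n$, then $N=X^*$.
\end{lemma}

\begin{proof}
(i) We have $a^*\subset N$, so stability puts every letter in $N$.

(ii) Write $N=Z^*$ with $Z$ a code. If some $z\in Z$ were not used in factoring the words of $X$, then $X\cup\{z\}$ would be a larger code. So $Z$ is finite. It is complete because $X$ is, so it is maximal. By Proposition \ref{pro:PS}, the inclusion $C_{X^*}(w)\subset C_N(w)$ is an equality. For $w\in N$ this gives $(0,0)\in C_{X^*}(w)$, whence $w\in X^*$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:rational}}}\label{sec:rational}

Let $G$ be a transitive group on a finite set $\Omega$ with $\#\Omega\geq 2$, and fix $\omega_0\in\Omega$. The states are the elements of $\Z_4\times\Omega$, and $o=(0,\omega_0)$. The alphabet consists of $a$, $f$, and two letters $g$ and $e_g$ for each $g\in G$. The transitions are
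$$
\begin{array}{ll}
a: & (\theta,\omega)\to(\theta+1,\omega);\\
g: & (\theta,\omega)\to(\theta,\omega g);\\
e_g: & (\theta,\omega)\to(0,\omega)\ \text{ if }\theta\in\{3,0\},\qquad (\theta,\omega)\to(2,\omega g)\ \text{ if }\theta\in\{1,2\};\\
f: & (\theta,\omega)\to(\theta',\omega)\ \text{ if }\theta\in\{0,1\}\text{ and }
\theta'-\theta\text{ is }\begin{cases}\text{even},&\omega=\omega_0,\\ \text{odd},&\omega\neq\omega_0.\end{cases}
\end{array}
$$
Thus $f$ has two transitions from each state with $\theta\in\{0,1\}$ and none from the others. The automaton is strongly connected.

Call $F\subset\Z_4$ a \emph{transversal} if it consists of one even and one odd element. We identify sets of states with their indicator vectors.

\begin{lemma}\label{lem:transversal}
For every word $w$ and transversal $F$ there are a transversal $F'$ and $\gamma\in G$ such that
$\varphi(w)(F\times\{\omega\gamma\})=F'\times\{\omega\}$ for all $\omega\in\Omega$.
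\end{lemma}

\begin{proof}
It suffices to check the letters. The pair $(F',\gamma)$ is $(F-1,1)$ for $a$, it is $(F,g)$ for $g$, and it is $(\{0,1\},1)$ for $f$. For $e_g$ it is $(\{3,0\},1)$ if $0\in F$, and $(\{1,2\},g)$ if $2\in F$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rational}}]
Every state lies in some $F\times\{\omega\}$. So by Lemma \ref{lem:transversal}, each $\varphi(w)$ is a nonzero $0$--$1$ matrix, and the first returns to $o$ form a rational maximal code $X$.

Put $z=fe_1$. Then $\varphi(z)=\ell r$, where $\ell$ has columns $\ell_\omega=\{0,1\}\times\{\omega\}$ and $r$ has rows $\{0,2\}\times\{\omega\}$. In particular $z\in X^*$ and $r\ell$ is the identity. By Lemma \ref{lem:transversal}, $\gamma_w=r\varphi(w)\ell$ belongs to $G$, and $\gamma_g=g$. Hence $G(X)=G$ by Lemma \ref{lem:group}.

Let $N\supset X$ be a stable submonoid. The letters $f$ and $e_g$ label loops at $o$, so they lie in $N$. Following $z$ and then $e_g$ shows that $(2,\omega)\in R_N$ for all $\omega$. The letter $e_1$ shows that $(3,\omega_0)\in L_N$.

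\smallskip
\textit{Claim. If $(1,\omega_0)\in R_N$ or $(2,\omega_0)\in L_N$, then $N=A^*$.}
\smallskip

Suppose that $(1,\omega_0)\in R_N$. Lemma \ref{lem:stable} gives $a^3\in N$. Since $a^4\in N$, stability gives $a\in N$, and so $(2,\omega_0)\in L_N$.

Suppose that $(2,\omega_0)\in L_N$. Following the letters $e_g$ backwards gives $(2,\omega)\in L_N$ for all $\omega$. Also $a^2\in N$ by Lemma \ref{lem:stable}. Hence $R_N$ and $L_N$ contain every $(0,\omega)$, and by Lemma \ref{lem:stable} every letter $g$ lies in $N$. For $\omega\neq\omega_0$, the letter $f$ followed by a suitable $g$ leads from $(0,\omega)$ to $(1,\omega_0)$. So $(1,\omega_0)\in R_N$.

Thus each condition implies the other, and together they put every letter in $N$. The claim follows.

Now let $w\in N\setminus X^*$ and $g=\gamma_w$. We show that the claim applies.

\textit{Case 1: $g$ moves $\omega_0$.} The word $(zwz)^k\in N$ has matrix $\ell g^kr$, so it leads from $(0,\omega)$ to $(0,\omega g^k)$. Choosing $k\geq1$ with $g^k=g^{-1}$ gives $(0,\omega_0g^{-1})\in R_N$ and $(0,\omega_0g)\in L_N$. By Lemma \ref{lem:stable} the letter $g$ lies in $N$. The word $fg$ leads from $(0,\omega_0g^{-1})$ to $(1,\omega_0)$, so $(1,\omega_0)\in R_N$.

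\textit{Case 2: $g$ fixes $\omega_0$.} Then $\varphi(w)\ell_{\omega_0}=F'\times\{\omega_0\}$ for a transversal $F'$. The word $z$ shows that $\ell_{\omega_0}\subset L_N$, so $F'\times\{\omega_0\}\subset L_N$. If $2\in F'$, then $(2,\omega_0)\in L_N$. If $0\in F'$, then $w$ leads from $o$ to a state of $\ell_{\omega_0}$. This state is not $o$, because $w\notin X^*$. So $(1,\omega_0)\in R_N$.

In both cases $N=A^*$. Therefore $X$ is indecomposable.
\end{proof}

\section{\textbf{Construction of a finite code}}\label{sec:construction}

The automaton of Section \ref{sec:rational} has cycles that avoid $o$, so its code is infinite. We now imitate it with moves that always advance towards $o$. Fix $d\geq2$ and put
$$
\delta=2d,\qquad p=\delta+1,\qquad n=2\delta p^2,\qquad A=\{a,b,c,e,f,h\},
$$
$$
z=b^\delta e\,a^\delta(ca^\delta)^\delta,\qquad
\Lambda=\{2p^2+kp\delta;\ 1\leq k\leq p\},\qquad
B=\{0,\delta,2\delta,\dots,\delta^2\}+\{0,p^2\}.
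$$
The words $b^\delta e$ and $zf$ are called \emph{markers}. An occurrence of $e$ or $f$ in a word is \emph{active} if it ends an occurrence of a marker.

\subsection{Trajectories}
Each letter moves an integer $\theta$ to $\theta+1$, with the following exceptions.
$$
\begin{array}{lll}
b: & \theta\to\theta+p & \text{if }\theta\equiv0\pmod p;\\
c: & \theta\to\theta+1\text{ and }\theta\to\theta+1+p\delta & \text{if }\theta\equiv0\pmod{p^2};\\
c: & \text{no move} & \text{if }\theta\equiv p\delta\pmod{p^2};\\
\text{active }e: & \theta\to\theta+1+p^2 & \text{if }\theta\equiv p\delta\pmod{2p^2};\\
\text{active }f: & \theta\to\theta+1+\delta & \text{if }\theta\in\Lambda+n\Z;\\
h: & \theta\to\theta+1+n/2 & \text{if }\theta\equiv0\pmod n.
\end{array}
$$
All rules have period $n$, and every move increases $\theta$. No move jumps over a multiple of $n$. For $c$ and $e$ this follows from $p\delta=p^2-p$, and for $f$ from $\max\Lambda+1+\delta=(\delta+2)p^2+p<n$.

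A \emph{trajectory} of a word $w$ is a sequence of moves made by its successive letters. Let $M(w)$ be the matrix indexed by $\Z_n$ whose $(\theta,\theta')$ entry counts the trajectories of $w$ from $\theta$ to a point congruent to $\theta'$.

\begin{lemma}\label{lem:z}
(i) The word $b^\delta$ has one trajectory from each $\theta$, and it ends in $p\Z$. It ends at $\theta+p\delta$ if $p\mid\theta$. It ends at $p\delta$ if and only if $\theta\in\{0,\delta,\dots,\delta^2\}$.

(ii) The word $z$ has a trajectory from $\theta$ only if $\theta\in B+2p^2t$ for some $t\in\Z$. In that case it has exactly one trajectory to each point of $\Lambda+2p^2t$, and no others.

(iii) The sets $\Lambda+2p^2t$, $0\leq t<\delta$, are pairwise disjoint modulo $n$.
\end{lemma}

\begin{proof}
(i) From $jp$ the trajectory ends at $(j+\delta)p$. From $jp+i$ with $1\leq i\leq\delta$, it makes $p-i$ unit steps and $i-1$ jumps, and ends at $(j+i)p$. If $j+i=\delta$, then $jp+i=\delta(p-i)$.

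(ii) After $b^\delta$ the trajectory is in $p\Z$. The block $ea^\delta$ adds $p$, and adds a further $p^2$ at points congruent to $p\delta$ modulo $2p^2$. So a multiple of $p^2$ is reached exactly when the starting point lies in some $B+2p^2t$, and this multiple is $2p^2(t+1)$.

On $p\Z$ the block $ca^\delta$ adds $p$, with two exceptions. It has no trajectory from points congruent to $p\delta$ modulo $p^2$, and at multiples of $p^2$ it may add $p^2$ instead. Hence $\delta$ such blocks admit a trajectory only from a multiple of $p^2$. From there, a trajectory makes $k$ long steps and then $\delta-k$ short ones, for some $0\leq k\leq\delta$. It advances by $kp^2+(\delta-k)p=(k+1)p\delta$.

(iii) Suppose that $2p^2t+kp\delta\equiv k'p\delta\pmod n$ with $1\leq k,k'\leq p$. Reducing modulo $p^2$ gives $k=k'$, and then $\delta\mid t$.
\end{proof}

\begin{lemma}\label{lem:forget}
Suppose that a trajectory of a marker visits a multiple of $n$ after the first letter and before the last letter. Then the last letter is read at a point where its active and inactive rules agree.
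\end{lemma}

\begin{proof}
For $b^\delta e$, at most $\delta-1$ letters $b$ follow the visit. So $e$ is read at one of $0,p,\dots,(\delta-1)p$ modulo $n$. None of these is congruent to $p\delta$ modulo $2p^2$.

For $zf$, suppose that $f$ is read at a point of $\Lambda+n\Z$. After a translation the point lies in $\Lambda$. By Lemma \ref{lem:z} the trajectory starts in $B\subset[0,n)$. It increases strictly and stays below $n$, so there is no such visit.
\end{proof}

\subsection{The automaton}
The states are pairs $(\theta,u)$ with $0\leq\theta<n$ and $u\in A^*$, and $o$ is the pair formed by $0$ and the empty word. To read a letter $\alpha$ in the state $(\theta,u)$, make a move $\theta\to\theta'$ of $\alpha$, treating $\alpha$ as active if $u\alpha$ ends with a marker. Go to $(\theta',u\alpha)$ if $\theta'<n$, and to $o$ if $\theta'=n$.

We keep only the states accessible from $o$. They satisfy $|u|\leq\theta$, and each leads to $o$ by a power of $a$. So the automaton is finite and trim. Let $X$ be the set of labels of first returns to $o$. Its words have length at most $n$, and $a^n\in X$.

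\begin{lemma}\label{lem:paths}
For $0\leq\theta<n$, the paths labelled $w$ from $(\theta,a^\theta)$ correspond bijectively to the trajectories of $w$ from $\theta$. The first components along a path are the points of the trajectory modulo $n$.
\end{lemma}

\begin{proof}
Use induction on $|w|$. Markers begin with $b$, so a letter that the automaton treats as active is active in $w$. The converse can fail only if the path has visited $o$ inside the marker. In that case the two rules agree, by Lemma \ref{lem:forget}.
\end{proof}

\section{\textbf{Invariance of product sets}}\label{sec:key}

For $\eta\in\Z$, let $I_\eta$ be the indicator function of $\{\eta,\eta+1\}+\delta\Z$. Let $\LL$ be the set of products $L=F\cdot I_\eta$, where $F:\Z\to\{0,1\}$ has period $p^2$ and satisfies
\begin{equation}\label{eq:F}
\sum_{k=0}^{p-1}F(\theta+kp)=1\quad\text{for all }\theta .
\end{equation}
These functions have period $\delta p^2=n/2$, and we regard them as column vectors indexed by $\Z_n$. Since $\delta$ is prime to $p$,
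\begin{equation}\label{eq:coset}
\sum_{k=1}^{p}L(\theta+kp\delta)=I_\eta(\theta).
\end{equation}
Put $(\tau L)(\theta)=L(\theta-2p^2)$. As $p\equiv1\pmod\delta$, we have $\tau(FI_\eta)=FI_{\eta+2}$.

\begin{lemma}\label{lem:key}
For every word $w$ and every $L\in\LL$, we have $M(w)L\in\LL$ and $M(w)\tau L=\tau M(w)L$.
\end{lemma}

\begin{proof}
A nonempty word can be written as $w'y$, where $y$ is a marker, one of $a,b,c,h$, or an inactive letter. Then $M(w'y)=M(w')M(y)$. So by induction it suffices to treat each such $y$. Let $L=FI_\eta$.

\textit{The letters $a$ and $h$, and inactive letters.} They replace $L(\theta)$ by $L(\theta+1)$. For $h$ we use that $L$ has period $n/2$.

\textit{The letters $b$ and $c$.} Their moves add $1$ modulo $\delta$, and their rules have period $p^2$. So $M(y)L=F'I_{\eta-1}$, where $F'$ has period $p^2$ and $F'(\theta)=F(\theta+1)$ for $p\nmid\theta$. For $b$ we have $F'(\theta)=F(\theta+p)$ on $p\Z$. For $c$ we have $F'(0)=F(1)+F(1+p\delta)$ and $F'(p\delta)=0$, while $F'(\theta)=F(\theta+1)$ on the other classes modulo $p^2$. In both cases $F'$ takes nonnegative integer values and satisfies \eqref{eq:F}.

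\textit{The marker $b^\delta e$.} Let $L_1(\theta)$ be the value of $L$ after the move of the active $e$ from $\theta$. If $\theta\not\equiv p\delta\pmod{p^2}$, then $L_1(\theta)=F(\theta+1)I_{\eta-1}(\theta)$.

If $\theta\equiv p\delta\pmod{p^2}$, the long move is made exactly when $\theta$ is even. So $L_1(\theta)$ is $F(\theta+1)I_\eta(\theta+2)$ for even $\theta$, and $F(\theta+1)I_\eta(\theta+1)$ for odd $\theta$. In both cases it equals $F(\theta+1)I_{\eta'}(\theta)$, where $\eta'+2$ is the even element of $\{\eta,\eta+1\}$.

By \eqref{eq:F}, the restriction of $F(\theta+1)$ to $p\Z$ is supported on a single class modulo $p^2$. Hence $L_1$ agrees on $p\Z$ with some $L_2\in\LL$. All trajectories of $b^\delta$ end in $p\Z$, so $M(b^\delta e)L=M(b)^\delta L_2\in\LL$.

In the cases so far, the action on $\LL$ is given by rules of period $2p^2$, so it commutes with $\tau$.

\textit{The marker $zf$.} By Lemma \ref{lem:z}, the trajectories of $z$ from a given point, if there are any, end at the points of one set $\Lambda+2p^2t$. The active $f$ either adds $1$ to all of these points or adds $1+\delta$ to all of them. By \eqref{eq:coset}, the sum of $L$ over the endpoints is the same in both cases. Thus $M(zf)L=M(za)L$, and $za$ is covered by the earlier cases.
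\end{proof}

\begin{pro}\label{pro:code}
The automaton is unambiguous and $X$ is a finite maximal code. For $i,j\geq0$, we have $a^iwa^j\in X^*$ if and only if the $(i,-j)$ entry of $M(w)$ is $1$.
\end{pro}

\begin{proof}
Every $\theta'$ satisfies $L(\theta')=1$ for some $L\in\LL$. So by Lemma \ref{lem:key}, $M(w)$ is a nonzero $0$--$1$ matrix. By Lemma \ref{lem:paths}, its $(i,-j)$ entry counts the paths from $o$ to $o$ labelled $a^iwa^j$. This gives unambiguity, completeness and the last assertion.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:finite} and an example}}\label{sec:finite}

\begin{lemma}\label{lem:cyclic}
The group $G(X)$ is the regular cyclic group of order $d$.
\end{lemma}

\begin{proof}
The word $a^n$ leads from any state $(\theta,u)$ to $(\theta,a^\theta)$. So $\varphi(a^n)=\ell_0r_0$, where $\ell_0$ records the first component of a state and $r_0$ sends $\theta$ to $(\theta,a^\theta)$. Lemma \ref{lem:paths} gives $r_0\varphi(w)\ell_0=M(w)$.

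Modulo $n$, the word $h^n$ takes $\theta$ to the point of $(n/2,n]$ congruent to $\theta$ modulo $n/2$. Hence the rows $\theta$ and $\theta+n/2$ of $M(h^n)$ are equal. Note that $n/2=2p^2d$. By Lemma \ref{lem:z}(ii),
$$
M(zh^n)=\sum_{t\in\Z_d}\lambda_t\rho_t=:\ell r .
$$
Here the column $\lambda_t$ is the indicator of $B+2p^2t+(n/2)\Z$. The row $\rho_t$ is the indicator of $\Lambda+2p^2t$ multiplied by $M(h^n)$.

By the Chinese remainder theorem, $\lambda_0=F_0I_0\in\LL$, where $F_0$ is the indicator of $\{0,\delta,\dots,\delta^2\}+p^2\Z$. Also $\lambda_s=\tau^s\lambda_0$. Since $M(h^n)$ fixes each member of $\LL$, equation \eqref{eq:coset} gives $\rho_t(FI_\eta)=I_\eta(2t+2)$.

For a word $w$, write $M(w)\lambda_0=FI_\eta$. Lemma \ref{lem:key} yields
$$
\rho_tM(w)\lambda_s=I_{\eta+2s}(2t+2).
$$
This is $1$ for exactly one value of $t-s$ modulo $d$. So $rM(w)\ell$ is a translation of $\Z_d$, and the words $a^{2j}$ give every translation. Now apply Lemma \ref{lem:group} to $\varphi(a^nzh^na^n)=(\ell_0\ell)(rr_0)$.
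\end{proof}

The next lemma shows how two layers force the marginal to grow. Let $N\supset X$ be a stable submonoid, and put $m=m(N)$.

\begin{lemma}\label{lem:collapse}
Let $\kappa\geq1$, and let $m'$ be a positive multiple of $m$. Suppose that a word $v$ has trajectories from $0$ and from $\kappa$ to a common point. Suppose also that a word $w$ has trajectories $0\to\theta$ and $m'\to\theta+m'-\kappa$. Then $m\mid\kappa$.
\end{lemma}

\begin{proof}
By Proposition \ref{pro:code}, there is $j'$ such that $v'=va^{j'}$ and $a^\kappa v'$ lie in $X^*$. Choose $j\geq0$ with $\theta+j\equiv0\pmod n$. Then $wa^j\in X^*$, so $u=a^{m'}wa^j\in N$.

The word $u$ has a trajectory from $0$ to a point congruent to $m'-\kappa$ modulo $n$. Let $t\geq\kappa$ satisfy $t\equiv\kappa-m'\pmod n$. Then $ua^t\in X^*$. Since $m\mid t-\kappa$, we also have $a^tv'=a^{t-\kappa}\cdot a^\kappa v'\in N$. Stability gives $a^t\in N$, so $m\mid\kappa$.
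\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:finite}}]
By Proposition \ref{pro:code} and Lemma \ref{lem:cyclic}, it remains to show that $X$ is indecomposable. Every letter has a move from $0$ and the move $n-1\to n$. Together with Proposition \ref{pro:code}, this verifies both hypotheses of Lemma \ref{lem:marginal}. So it suffices to show that $m<n$ implies $m=1$.

\textit{Step 1: if $2p^2\nmid m$, then $m\mid p^2$.} The word $b^\delta e$ takes both $0$ and $p^2$ to $\theta=p\delta+1+p^2$. Let $m'=\operatorname{lcm}(m,p)$. Since $p$ is odd and $2p^2\nmid m$, we have $2p^2\nmid m'$. So the same word takes $m'$ to $m'+p\delta+1=\theta+m'-p^2$. Apply Lemma \ref{lem:collapse} with $\kappa=p^2$.

\textit{Step 2: if $m<n$, then $m\mid\delta$.} Let $m'=\operatorname{lcm}(m,2p^2)$. By Step 1, $m'$ is $m$ or $2p^2$, so it is a proper divisor of $n$. Take $\lambda\in\Lambda$. By Lemma \ref{lem:z}, the word $zf$ has trajectories
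$$
0\to\lambda+1+\delta\qquad\text{and}\qquad m'\to\lambda+m'+1 .
$$
The letter $b$ takes both $0$ and $\delta$ to $p$. Apply Lemma \ref{lem:collapse} with $\kappa=\delta$.

If $m<n$, Step 2 gives $m\mid\delta$, and then Step 1 gives $m\mid p^2$. Hence $m=1$.
\end{proof}

\begin{example}{\rm
For $d=4$ we have $\delta=8$, $p=9$ and $n=1296$, and
$$
z=b^8ea^8(ca^8)^8,\qquad \Lambda=\{234,306,\dots,810\}.
$$
The words of $X$ have length at most $1296$. The group $\Z_4$ preserves the blocks $\{0,2\}$ and $\{1,3\}$, but $X$ has no decomposition.}
\end{example}

\section{\textbf{Layers of bifix codes}}\label{sec:bifix}

Let $X$ be a finite maximal bifix code. Fix a letter $a$, and let $a^d\in X$. We use two standard properties. Every sufficiently long word has a prefix in $X$. If two of $u,v,uv$ lie in $X^*$, then so does the third.

It follows that for each word $w$ there is a permutation $\gamma_w$ of $\Z_d$ such that, for $i,j\geq0$,
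\begin{equation}\label{eq:gamma}
a^iwa^j\in X^*\iff i\gamma_w+j\equiv0\pmod d .
\end{equation}
Indeed, the first property gives some $j$ for each $i$. The second shows that the classes of $i$ and $j$ modulo $d$ determine each other and that only these classes matter.

Apply Lemma \ref{lem:group} to the deterministic automaton on the proper prefixes of the words of $X$, with $y$ a high power of $a^d$. It shows that $X$ has degree $d$ and that $G=G(X)$ is the set of all $\gamma_w$. Write $\sigma=\gamma_a$, so that $i\sigma=i+1$.

Say that $i$ \emph{cuts} a word after its prefix $u$ if $i\gamma_u=0$. Each position is cut by exactly one $i\in\Z_d$. Let $K\leq d$ be the least positive integer such that only the identity of $G$ fixes $K$ consecutive points of $\Z_d$.

\begin{lemma}\label{lem:local}
(i) If $i$ cuts $uvw$ inside $v$ or at an end of $v$, then $i\gamma_{uvw}=i\gamma_{uv}\gamma_v^{-1}\gamma_{vw}$.

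(ii) If $t\geq K-1$, then $\gamma_{ua^tw}=\gamma_u\sigma^t\gamma_w$ for all words $u,w$.
\end{lemma}

\begin{proof}
(i) Write $v=v_1v_2$ with $i\gamma_{uv_1}=0$, and choose $i'$ with $i'\gamma_{v_1}=0$. For every word $y$ we have $i\gamma_{uv_1y}=0\gamma_y=i'\gamma_{v_1y}$. Take $y=v_2$ and $y=v_2w$.

(ii) By \eqref{eq:gamma}, $\gamma_{ua^t}=\gamma_u\sigma^t$ and $\gamma_{a^tw}=\sigma^t\gamma_w$. By (i), the two sides agree at every $i$ with $i\gamma_u\in\{0,-1,\dots,-t\}$. So $\gamma_u^{-1}\gamma_{ua^tw}(\sigma^t\gamma_w)^{-1}$ fixes $K$ consecutive points.
\end{proof}

\begin{lemma}\label{lem:stall}
If $a^iwa^j\in X$ with $0\leq i,j<d$, then $i+j\leq d+K-2$.
\end{lemma}

\begin{proof}
Suppose that $t=i+j-d\geq K-1$. Then $i\geq1$ and $t<j$. Put $y=wa^t$. We have $i\gamma_w\sigma^t=t-j=i$ in $\Z_d$. So Lemma \ref{lem:local}(ii) gives $i\gamma_{y^ky'}=i\gamma_{y'}$ for all $k\geq0$ and all words $y'$.

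If $y'$ is a prefix of $y$, then $a^iy'$ is a nonempty proper prefix of a word of $X$, so $i\gamma_{y'}\neq0$. Hence $a^iy^k$ has no prefix in $X$, however large $k$ is. This is impossible.
\end{proof}

\begin{pro}\label{pro:monotone}
If $X\neq A^d$, then $G$ contains an element $g\notin\langle\sigma\rangle$ which, as a permutation of the integers $0,1,\dots,d-1$, satisfies $ig\geq i-(2K-2)$ for all $i$.
\end{pro}

\begin{proof}
If $\gamma_w=\sigma^{|w|}$ for all $w$, then $X=A^d$ by \eqref{eq:gamma}. So there is a shortest word $w$ with $\gamma_w\neq\sigma^{|w|}$. Put $\mu=|w|$ and $g=\gamma_w\sigma^{-\mu}$.

For $0<t<\mu$, the position $t$ of $w$ is cut by $-t$. Apply Lemma \ref{lem:local}(i), with $v$ the word obtained by deleting the first and last letters of $w$. It shows that $g$ fixes $-1,\dots,-(\mu-1)$. Hence $\mu\leq K$, and $g$ permutes $\{0,\dots,d-\mu\}$.

Let $0\leq i\leq d-\mu$ and $j=d-\mu-ig$. Then $a^iwa^j\in X^*$, and $i$ cuts no interior position of $w$. If $i,j\geq1$, this word therefore lies in $X$, and $i+j\leq d+K-2$ by Lemma \ref{lem:stall}. The same inequality is trivial if $i=0$ or $j=0$. So $ig\geq i-(K+\mu-2)\geq i-(2K-2)$.

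If $\mu\geq2$, then $g$ has a fixed point, so $g\notin\langle\sigma\rangle$. If $\mu=1$, suppose that $\gamma_w=\sigma^{-s}$ with $0\leq s\leq d-2$. By \eqref{eq:gamma}, $a^iwa^{s-i}\in X^*$ for $0\leq i\leq s$. So in the word $(wa^s)^k$, positions at distance $s+1$ are cut by the same element. Thus at most $s+1<d$ elements cut this word. But every element cuts it when $k$ is large, a contradiction.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:bifix}}}\label{sec:last}

Let $X\neq A^d$, and let $g$ be given by Proposition \ref{pro:monotone}. For $s\in\Z_d$, let $E_s$ be the set of fixed points of $g\sigma^{-s}\neq1$. These sets partition $\Z_d$.

\begin{lemma}\label{lem:count}
Suppose that $D$ points lie in sets $E_s$ that have at most $\Phi$ elements each. Then $D^2\leq2(2K-1)\Phi d$.
\end{lemma}

\begin{proof}
The integers $ig-i+2K-2$ are nonnegative and have sum $(2K-2)d$. On the $D$ points each value is taken at most $\Phi$ times, so the $t$-th smallest value is at least $t/\Phi-1$. Hence $D^2/(2\Phi)-d\leq(2K-2)d$.
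\end{proof}

\begin{pro}\label{pro:jones} (Jones \cite{Jones})
A primitive group $G$ of degree $d>23$ containing a $d$-cycle $\sigma$ satisfies one of the following.

(a) $d$ is prime and $G\leq AGL_1(d)$.

(b) $G=S_d$, or $G=A_d$ with $d$ odd.

(c) $PGL_k(q)\leq G\leq P\Gamma L_k(q)$ with $k\geq2$, acting on the $d=(q^k-1)/(q-1)$ points of projective space, and $\sigma$ is a Singer cycle.
\end{pro}

In case (c) we identify the points with $\F_{q^k}^*/\F_q^*$, so that $\sigma$ is multiplication by a generator. Any $k$ consecutive points then form a basis.

\begin{lemma}\label{lem:K}
In case (c), $K\leq2k$. If $q=2$, then $K\leq k$.
\end{lemma}

\begin{proof}
Let $H_t$ be the pointwise stabilizer of $0,\dots,t-1$ in $PGL_k(q)$. If $H_{t+1}=H_t$, then $H_t\subset\sigma^{-1}H_t\sigma$. So $\sigma$ normalizes $H_t$, and $H_t=1$.

For $t\geq k$, the group $H_t$ consists of the diagonal maps that are scalar on each part of a partition of the basis. This is the finest partition in which the support of each of the $t$ points lies in one part. It can be coarsened at most $k-1$ times, so $H_{2k-1}=1$. If $q=2$, then already $H_k=1$.

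If an element of $P\Gamma L_k(q)$ fixes $0,\dots,2k-1$, its commutator with $\sigma$ lies in $H_{2k-1}$. So it commutes with $\sigma$ and has a fixed point, and it is therefore the identity.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:bifix}}]
If $X=A^d$, then $G$ is cyclic, and primitivity makes $d$ prime. Let $X\neq A^d$. We must exclude cases (a) and (c) of Proposition \ref{pro:jones}.

In case (a) we have $K\leq2$ and $\#E_s\leq1$, so Lemma \ref{lem:count} gives $d\leq6$.

In case (c), write $[x]=(q^x-1)/(q-1)$, so that $d=[k/2](q^{k/2}+1)$. If $g\in PGL_k(q)$, then $E_s$ is a union of projectivized eigenspaces. Their dimensions are less than $k$ and have sum at most $k$. The sets $E_s$ are disjoint, so at most one of them contains an eigenspace of dimension greater than $k/2$.

\textit{Case 1: $q=2$.} There is only one possible eigenvalue. The exceptional set has at most $[k-1]<d/2$ points, and the others have at most $[k/2]$. Lemmas \ref{lem:count} and \ref{lem:K} give $2^{k/2}+1<8(2k-1)$. So $k\leq15$ and $d<2^{15}$.

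\textit{Case 2: $q\geq3$ and $g\in PGL_k(q)$.} The exceptional set has at most $[k-1]+1=(d-1)/q+1$ points. The others have at most $2[k/2]$, since $[x]/x$ is increasing. Taking $D\geq2(d-1)/3$ in Lemma \ref{lem:count}, we get
$$
[k/2](q^{k/2}-1)\leq d-2<\frac{(d-1)^2}{d}\leq9(4k-1)[k/2].
$$
So $q^{k/2}<36k$. If $q=3$, then $k\leq10$ and $d\leq29524$. If $q\geq4$, then $k\leq8$ and $d<288^2/3$. In both cases $d<2^{15}$.

\textit{Case 3: $g\notin PGL_k(q)$.} Then $q\geq4$. Each $g\sigma^{-s}$ is induced by a semilinear map $\psi$ whose field automorphism $x\mapsto\bar x$ has a fixed field of order $q_0\leq\sqrt q$.

Choose a basis $v_1,\dots,v_r$ of the span of $E_s$ with $\psi(v_i)=\lambda_iv_i$. Represent a point of $E_s$ by $\sum x_iv_i$, with first nonzero coordinate $x_t=1$. Then $\lambda_i\bar x_i=\lambda_tx_i$ for $i>t$, and each of these equations has at most $q_0$ solutions. Hence
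$$
\#E_s\leq1+q_0+\dots+q_0^{k-1}\leq(\sqrt q+1)[k/2].
$$
Lemma \ref{lem:count} with $D=d$ gives $q^{k/2}<(8k-2)(\sqrt q+1)$, so $q^{(k-1)/2}<12k$. Thus $k\leq7$ and $d<\frac43q^{k-1}<\frac43\cdot84^2<2^{15}$.

Only case (b) remains.
\end{proof}

\end{document}
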